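\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[title]{appendix}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{definition}[thm]{\bf Definition}
\newtheorem{example}[thm]{\bf Example}
\numberwithin{equation}{section}

\title{Pressure compactness and global solutions in Otto's relaxation of the Muskat problem}
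\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two incompressible fluids of equal viscosity in a porous medium. They share a pressure and are pulled apart by gravity. In 1999 Otto proposed a minimising movement scheme for this problem, together with a limit equation, now called macroscopic IPM. Convergence of the scheme was known for one-dimensional configurations, and solutions of the equation were known for special classes of data. We prove that, in every dimension and for every initial datum, the scheme converges along subsequences to a global weak solution. The main step is the strong convergence of the pressure gradient. To obtain it, we split the mixing entropy into a one-parameter family of overlaps and test each of them on the frequencies which travel at its own speed. The limits mix instantly wherever the datum is not stably stratified.
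\end{abstract}
\vskip .7cm

\noindent 2020 \textit{Mathematics Subject Classification.} 35Q35, 76S05, 35L65, 49Q22, 35D30.\newline
\textit{Keywords and phrases.} Muskat problem, macroscopic IPM, minimising movements, relative entropy, compensated compactness, global existence.

\section{Introduction}

Two incompressible fluids fill a porous container $\Omega\subset\R^d$. Let $\rho(t,x)$ and $\mu(t,x)$ be the volume fractions of the heavier and of the lighter fluid, and let $e=e_d$ be the upward unit vector. In Otto's relaxation of the Muskat problem \cite{Otto99}, with equal viscosities, they satisfy
\begin{align}
\partial_t\rho-\Div\big(\rho\,(\nabla p+e)\big)&=0,\label{eq:rho}\\
\partial_t\mu-\Div(\mu\,\nabla p)&=0,\label{eq:mu}\\
\rho+\mu&=1,\label{eq:sat}
\end{align}
with no-flux boundary conditions and $\rho(0,\cdot)=\rho_0$. The pressure $p$ is the multiplier of the constraint \eqref{eq:sat}. In terms of the total velocity $v$, the system reads
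\begin{equation}\label{eq:mipm}
\partial_t\rho+\Div\big(\rho v-\rho(1-\rho)e\big)=0,\qquad v=-\nabla p-\rho e,\qquad \Div v=0 .
\end{equation}
This is the \emph{macroscopic IPM} (incompressible porous media) equation. It is also the Buckley--Leverett system with gravity, linear relative permeabilities and no capillarity.

\medskip

Otto obtained the system as the formal limit, as $\tau\to0$, of the scheme $\rho^0=\rho_0$,
\begin{equation}\label{eq:scheme}
\rho^n=\operatorname*{argmin}_{\rho}\left\{\frac{W_2^2(\rho,\rho^{n-1})+W_2^2(1-\rho,1-\rho^{n-1})}{2\tau}+\int_\Omega\rho\,x_d\diff x\right\},
\end{equation}
where $\rho\colon\Omega\to[0,1]$ ranges over the densities with the same mass as $\rho_0$. Our question is whether the limits of \eqref{eq:scheme} do solve \eqref{eq:rho}--\eqref{eq:sat} in several dimensions.

\medskip

The difficulty is the product $\rho\nabla p$. The natural bounds give weak convergence of each factor. The field $\nabla p$ depends on $\rho$ through an operator of order zero, so it gains no compactness from the elliptic equation. Nor does the equation smooth out the density: in the whole space, every function of the horizontal variables solves \eqref{eq:mipm} with $p=0$. We show that the pressure gradient nevertheless converges strongly.

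\subsection{Main ideas}

The paper has two parts.
\begin{itemize}
\item \textit{The scheme.} One step of \eqref{eq:scheme} translates the heavy fluid downwards and then rearranges both fluids by the same optimal map. This gives exact discrete entropy identities in any dimension.
\item \textit{Compactness.} Any approximation which satisfies the resulting estimates has a strongly convergent pressure gradient.
\end{itemize}
Both rest on the relative entropy
\begin{equation}\label{eq:Phi}
\Phi[\rho,\mu]=\int h(\rho,\mu)\diff x,\qquad h(a,b)=(a+b)\log(a+b)-a\log a-b\log b .
\end{equation}
Elbar and Parker \cite{EP26} used it to prove non-uniqueness for a one-dimensional cross-diffusion system. Their observation is that a pressure common to both species does not contribute to the evolution of $\Phi$, and that the remaining production term survives weak limits.

The reason is that $h$ is homogeneous of degree one. It is in fact a superposition of the elementary overlaps $m_k=\min\{(1-k)\rho,\,k\mu\}$, $0<k<1$, and each of them has the same property:
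\[
\partial_t m_k-\Div\big(m_k(\nabla p+(1-k)e)\big)\ \ge\ k(1-k)\,\partial_d\rho .
\]
Equivalently, $|\rho-k|$ is a subsolution of the continuity equation with velocity $-\nabla p-(1-k)e$.

We use all these balances at once. Write the approximate pressure gradient as $w+z_\tau$, where $w$ is its local mean and $z_\tau\rightharpoonup0$. Up to negligible terms,
\[
\big(\partial_t-(w+(1-k)e)\cdot\nabla\big)|\rho_\tau-k|=\Div\big(|\rho_\tau-k|\,z_\tau\big).
\]
For each space-time frequency with non-zero vertical component, the symbol on the left vanishes for exactly one real $k$. Let $E_j$ be the projection on the frequencies for which this value is close to $k_j$. Testing the balance for $k_j$ with the corresponding part of the pressure gives
\[
\sum_j\big\langle|\rho_\tau-k_j|\,z_\tau,\,E_jz_\tau\big\rangle\le\text{a small error}.
\]
Multiplication by $|\rho_\tau-k_j|$ does not commute with $E_j$, but the left-hand side is still a sum of squares. It controls the distance between $\rho_\tau z_\tau$ and $\sum_jk_jE_jz_\tau$. The latter is linear in $z_\tau$ and so tends weakly to zero.

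\subsection{Related works}

\emph{The Relaxed Muskat Problem:} Otto \cite{Otto99} introduced the scheme, for any ratio of viscosities, to describe the mixing zone which replaces an unstable interface. He proved convergence for a flat interface, where the limit is the entropy solution of a one-dimensional conservation law. The one-dimensional scheme was studied further by Gigli and Otto \cite{GO13}. Sz\'ekelyhidi \cite{Sze12} recovered the same profile as an extremal subsolution of the IPM equation, and mixing solutions of the Muskat problem for curved interfaces were constructed in \cite{CCF21,FS18}.

The closest result on \eqref{eq:mipm} is due to Castro, Faraco and Gebhard \cite{CFG23}. They construct entropy solutions in two dimensions, for a short time, starting from an analytic interface. Their solutions do not come from the scheme. To our knowledge, neither the convergence of \eqref{eq:scheme} to a solution of \eqref{eq:mipm} nor the existence of weak solutions was known for general data when $d\ge2$.

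\medskip

\emph{Regularised Models:} The product $\rho\nabla p$ can be handled when a further mechanism provides compactness. Variational schemes converge in the presence of capillary pressure \cite{CGM17} and, under an assumption of convergence of the energies, in the presence of surface tension \cite{JKM21}. Entropy solutions exist when Darcy's law is replaced by Brinkman's \cite{CKMR14}. Without regularisation, Luckhaus and Plotnikov \cite{LP00} obtained generalised solutions of the Buckley--Leverett system through a kinetic formulation.

\medskip

\emph{Cross-Diffusion with Independent Drifts:} System \eqref{eq:rho}--\eqref{eq:sat} is the saturated version of the cross-diffusion system in which $p$ is a function of $\rho+\mu$. Kim and M\'esz\'aros \cite{KM18} studied the minimising movements of that system and of its incompressible limit. They reached weak solutions for ordered one-dimensional configurations, and a weaker form of the equations in general. In one dimension, existence is now known through $BV$ estimates \cite{MP25} and through compensated compactness \cite{Skr26,Elb26}. Non-uniqueness was proved in \cite{EP26} and, independently and with the same functional \eqref{eq:Phi}, in \cite{CJSY26}.

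\medskip

\emph{Compactness from Entropies:} That a large family of entropies rules out oscillations goes back to Tartar \cite{Tar79}. In several dimensions, kinetic averaging \cite{LPT94} and $H$-measures \cite{Tar90,Pan94} exploit the dependence of the transport symbol on the level $k$, as we do. These methods need the flux to be a function of the unknown, with strongly convergent coefficients. Here the coefficient $\nabla p$ oscillates together with $\rho$, and Lemma~\ref{lem:squares} is what deals with this. Comparing two operators through their spectral projections, integrated over the level, is reminiscent of an argument of Connes \cite{Con76}. The description of one time step in Lemma~\ref{lem:step} is in the spirit of Brenier's rearrangement schemes for convection \cite{Bre09}.

\subsection{Notation and notions of solution}

We make the following assumptions.
\begin{enumerate}[label=(A\arabic*)]
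\item\label{A1} $\Omega\subset\R^d$, $d\ge1$, is a bounded connected open set with Lipschitz boundary.
\item\label{A2} $\rho_0\colon\Omega\to[0,1]$ is measurable.
\end{enumerate}
Densities are extended by zero outside $\Omega$, so that $\mu=\one_\Omega-\rho$. The distance $W_2$ is taken between non-negative densities of equal mass, with the cost $|x-y|^2$. The symbols $\nabla$, $\Delta$ and $D^2$ refer to the space variables. For $T>0$ we write $Q=(0,T)\times\Omega$. Constants $C$ never depend on the time step $\tau\in(0,1]$.

\begin{definition}[Weak solution]\label{def:weak}
Let $\rho\colon[0,\infty)\times\Omega\to[0,1]$ be weakly-$*$ continuous in time. For each $t$, let $p(t)\in H^1(\Omega)$ be the solution with zero mean of
\begin{equation}\label{eq:darcy}
\int_\Omega\big(\nabla p(t)+\rho(t)e\big)\cdot\nabla\varphi\diff x=0\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
The pair $(\rho,p)$ is a global weak solution if, for all $\phi\in C_c^\infty([0,\infty)\times\R^d)$,
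\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int_\Omega\rho\,\big(\partial_t\phi-(\nabla p+e)\cdot\nabla\phi\big)\diff x\diff t+\int_\Omega\rho_0\,\phi(0,\cdot)\diff x=0 .
\end{equation}
\end{definition}

The weak form of \eqref{eq:mu} follows from \eqref{eq:darcy} and \eqref{eq:weak}.

\begin{example}\label{ex:flat}
The density $\rho=\one_{\{x_d>a\}}$, with $p=-(x_d-a)_+$ up to a constant, is a stationary weak solution, although the heavy fluid lies on top. Corollary~\ref{cor:mixing} shows that the scheme does not select it.
\end{example}

The compactness argument uses only a few estimates, which we collect in a definition. For a pair $(\rho_\tau,p_\tau)$ and $k\in[0,1]$, set
\[
\mathcal E^k_\tau(\phi)=\int_Q|\rho_\tau-k|\,\big(\partial_t\phi-(\nabla p_\tau+(1-k)e)\cdot\nabla\phi\big)\diff x\diff t .
\]

\begin{definition}[Admissible approximation]\label{def:adm}
Consider a sequence $\tau\to0$ and measurable functions $\rho_\tau\colon[0,T]\times\Omega\to[0,1]$ and $p_\tau\colon(0,T]\to H^1(\Omega)$, where $p_\tau(t)$ has zero mean. They form an admissible approximation on $[0,T]$ if the following hold.
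\begin{enumerate}[label=(AP\arabic*)]
\item\label{AP1} For all $t\in(0,T]$ and $\varphi\in C_c^\infty(\R^d)$,
\[
\|\nabla p_\tau(t)\|_{L^2(\Omega)}\le C,\qquad
\Big|\int_\Omega\big(\nabla p_\tau(t)+\rho_\tau(t)e\big)\cdot\nabla\varphi\diff x\Big|\le C\tau\|D^2\varphi\|_{L^\infty}.
\]
\item\label{AP2} For all $s,t\in[0,T]$, $\ \|\rho_\tau(t)-\rho_\tau(s)\|_{H^{-1}(\R^d)}\le C(|t-s|+\tau)$.
\item\label{AP3} The Hessian $D^2p_\tau(t)$ is a measure and, for every compact $K\subset\Omega$,
\[
\int_0^T|D^2p_\tau(t)|(K)\diff t\le C_K\,\tau^{-1/2}.
\]
\item\label{AP4} For every compact $K\subset Q$, every $k\in[0,1]$ and every smooth $\phi$ supported in $K$,
\[
|\mathcal E^k_\tau(\phi)|\le C_K\big(\|\phi\|_{L^\infty(Q)}+\tau\|\phi\|_{W^{2,\infty}(Q)}\big).
\]
\end{enumerate}
\end{definition}

The next proposition links $\mathcal E^k_\tau$ to the relative entropy.

\begin{proposition}\label{prop:h}
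The function $h$ is homogeneous of degree one, $0\le h(a,1-a)\le\log2$ for $a\in[0,1]$, and
\[
h(a,b)=\int_0^1\min\{(1-k)a,\,kb\}\,\frac{\diff k}{k(1-k)} .
\]
When $a+b=1$, one has $2\min\{(1-k)a,kb\}=(1-k)a+kb-|a-k|$.
\end{proposition}

\begin{proof}
Homogeneity and the bounds are elementary, so we may assume $a+b=1$. Then $(1-k)a-kb=a-k$, which gives the last formula. The integral equals
\[
\int_0^a\frac{b}{1-k}\diff k+\int_a^1\frac ak\diff k=-b\log b-a\log a .\qedhere
\]
\end{proof}

\subsection{Main results}

The first theorem is the compactness statement, and the second applies it to the scheme.

\begin{thm}[Compactness of the pressure gradient]\label{thm:compact}
Assume \ref{A1}, and let $(\rho_\tau,p_\tau)$ be an admissible approximation on $[0,T]$. Along a subsequence, $\rho_\tau(t)$ converges weakly-$*$ in $L^\infty(\Omega)$ to some $\rho(t)$ for every $t\in[0,T]$, and
\[
\nabla p_\tau\to\nabla p\quad\text{strongly in }L^s(Q)\text{ for every }1\le s<2,
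\]
where $p$ is given by \eqref{eq:darcy}.
\end{thm}

Each step of \eqref{eq:scheme} has a unique minimiser $\rho^n$ and an associated pressure $p^n$, see Lemma~\ref{lem:step}. We set $\rho_\tau(0)=\rho_0$ and $(\rho_\tau,p_\tau)(t)=(\rho^n,p^n)$ for $(n-1)\tau<t\le n\tau$.

\begin{thm}[Convergence of Otto's scheme]\label{thm:main}
Assume \ref{A1}--\ref{A2}. Every sequence $\tau\to0$ has a subsequence along which $(\rho_\tau,p_\tau)$ converges to a global weak solution $(\rho,p)$ of \eqref{eq:rho}--\eqref{eq:sat}, in the sense of Theorem~\ref{thm:compact}, for every $T>0$. This solution has two further properties.
\begin{enumerate}[label=(\roman*)]
\item For every $t\ge0$,
\[
\int_\Omega\rho(t)\,x_d\diff x+\int_0^t\!\!\int_\Omega\Big(\rho\,|\nabla p+e|^2+\mu\,|\nabla p|^2\Big)\diff x\diff s=\int_\Omega\rho_0\,x_d\diff x .
\]
\item The subsequence generates a Young measure $\nu_{t,x}$ on $[0,1]$ with barycentre $\rho$. For every $k\in[0,1]$, the function $\eta_k=\int|a-k|\diff\nu_{t,x}(a)$ satisfies
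\begin{equation}\label{eq:entropy}
\int_0^\infty\!\!\int_\Omega\eta_k\,\big(\partial_t\phi-(\nabla p+(1-k)e)\cdot\nabla\phi\big)\diff x\diff t+\int_\Omega|\rho_0-k|\,\phi(0,\cdot)\diff x\ge0
\end{equation}
for all non-negative $\phi\in C_c^\infty([0,\infty)\times\Omega)$.
\end{enumerate}
\end{thm}

In particular, macroscopic IPM has a global weak solution for every initial datum, in every dimension. As in \cite{EP26}, the entropy inequality forces this solution to mix.

\begin{corollary}[Instantaneous mixing]\label{cor:mixing}
Let $\rho$ be a solution given by Theorem~\ref{thm:main}. Let $U\subset\Omega$ be an open set on which the inequality $\partial_d\rho_0\le0$ fails in the sense of distributions. Then
\[
\int_0^t\!\!\int_U\rho(1-\rho)\diff x\diff s>0\qquad\text{for every }t>0 .
\]
\end{corollary}

\begin{remark}\label{rem:scope}
If $\rho_\tau$ converges strongly, then $\eta_k=|\rho-k|$ and \eqref{eq:entropy} is Kruzhkov's entropy condition for \eqref{eq:mipm}. We do not prove strong convergence of $\rho_\tau$, nor Kruzhkov's condition for $\rho$ itself. These questions remain open for general data, as does uniqueness of the limit. We also do not treat fluids of different viscosities.
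\end{remark}

\subsection{Contents of the paper}

Section~\ref{sec:scheme} gives an explicit form of the scheme. Section~\ref{sec:entropy} contains the entropy estimates, which show that the scheme is an admissible approximation. Section~\ref{sec:compact} proves Theorem~\ref{thm:compact} and then the other results. Appendix~\ref{app:visc} shows that the same conclusions hold for the vanishing viscosity limit.

\section{An explicit form of the scheme}\label{sec:scheme}

We use three results from optimal transport. Let $f,g$ be compactly supported densities on $\R^d$ of equal mass.
\begin{itemize}
\item The optimal plan from $f$ to $g$ is unique. It is induced by the gradient of a convex Lipschitz function $u$ on $\R^d$, and $\nabla u$ is injective outside an $f$-negligible set \cite{Bre91}.
\item One has $g(\nabla u)\det D^2_{\rm ac}u=f$ almost everywhere on $\{f>0\}$, where $D^2_{\rm ac}u$ is the absolutely continuous part of the Hessian \cite{McC97}.
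\item If $f,g\le1$, then $\|f-g\|_{H^{-1}(\R^d)}\le W_2(f,g)$ \cite{Loe06}.
\end{itemize}

Given $\rho^{n-1}$, set
\[
\tilde\rho^{\,n-1}=\rho^{n-1}(\cdot+\tau e),\qquad\sigma^n=\tilde\rho^{\,n-1}+\mu^{n-1}.
\]
Then $0\le\sigma^n\le2$, and $\sigma^n$ has mass $|\Omega|$ and vanishes outside $\Omega\cup(\Omega-\tau e)$. Let $X^n=\nabla u^n$ be the optimal map from $\one_\Omega$ to $\sigma^n$. Define $p^n\in W^{1,\infty}(\Omega)$, with zero mean, by
\[
X^n(x)=x+\tau\nabla p^n(x).
\]

\begin{lemma}[One step]\label{lem:step}
The unique minimiser in \eqref{eq:scheme} is $\rho^n=(\tilde\rho^{\,n-1}/\sigma^n)\circ X^n$. If $H\colon[0,\infty)^2\to\R$ is continuous and homogeneous of degree one, then for every continuous $\varphi$,
\begin{equation}\label{eq:hom}
\int_\Omega H(\rho^n,\mu^n)\,\varphi(X^n)\diff x=\int_{\R^d}H(\tilde\rho^{\,n-1},\mu^{n-1})\,\varphi\diff y .
\end{equation}
\end{lemma}

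\begin{proof}
Since $|x-y|^2+2\tau x_d=|x-(y-\tau e)|^2+2\tau y_d-\tau^2$, Problem \eqref{eq:scheme} amounts to minimising
\[
W_2^2(\rho,\tilde\rho^{\,n-1})+W_2^2(\mu,\mu^{n-1}).
\]
The sum of the two optimal plans is a plan from $\one_\Omega$ to $\sigma^n$, so this quantity is at least $W_2^2(\one_\Omega,\sigma^n)$. For the stated $\rho^n$, the map $X^n$ pushes $\rho^n$ to $\tilde\rho^{\,n-1}$ and $\mu^n$ to $\mu^{n-1}$, so equality holds.

Conversely, if equality holds for some $\rho$, then both plans are concentrated on the graph of $X^n$. Hence $X^n$ pushes $\rho$ to $\tilde\rho^{\,n-1}$, and $\rho=\rho^n$ by injectivity.

Finally, by homogeneity, $H(\rho^n,\mu^n)=\big(H(\tilde\rho^{\,n-1},\mu^{n-1})/\sigma^n\big)\circ X^n$. This gives \eqref{eq:hom}.
\end{proof}

\begin{proposition}\label{prop:basic}
The scheme satisfies \ref{AP1} and \ref{AP2}. Moreover, for $\varphi\in C_c^\infty(\R^d)$,
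\begin{equation}\label{eq:consistent}
\Big|\int_\Omega(\rho^n-\rho^{n-1})\varphi\diff x+\tau\int_\Omega\rho^n(\nabla p^n+e)\cdot\nabla\varphi\diff x\Big|\le C\tau^2\|D^2\varphi\|_{L^\infty}.
\end{equation}
\end{proposition}

\begin{proof}
Translating $\rho^{n-1}$ and leaving $\mu^{n-1}$ in place transports $\one_\Omega$ to $\sigma^n$. Therefore
\[
\tau^2\int_\Omega|\nabla p^n|^2\diff x=W_2^2(\one_\Omega,\sigma^n)\le\tau^2|\Omega| .
\]
The map $x+\tau(\nabla p^n+e)$ pushes $\rho^n$ to $\rho^{n-1}$, and Taylor's formula gives \eqref{eq:consistent}. In the same way, \eqref{eq:consistent} holds with $\mu$ in place of $\rho$ and $\nabla p^n$ in place of $\nabla p^n+e$. Adding the two estimates gives \ref{AP1}. Finally,
\[
\|\rho^n-\rho^{n-1}\|_{H^{-1}}\le W_2(\rho^n,\rho^{n-1})\le C\tau,
\]
which gives \ref{AP2}.
\end{proof}

\section{Entropy estimates}\label{sec:entropy}

The pressure enters \eqref{eq:hom} only through the test function. This is the discrete form of the cancellation used in \cite{EP26}. We apply it first to $h$ and then to the elementary overlaps. Throughout, sums over $n$ run over $1\le n\le T/\tau+1$, and we use that $|\Omega\,\triangle\,(\Omega-\tau e)|\le C\tau$.

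\begin{proposition}[Relative entropy identity]\label{prop:hessian}
For every $n\ge1$,
\begin{equation}\label{eq:Phin}
\Phi[\rho^n,\mu^n]-\Phi[\rho^{n-1},\mu^{n-1}]=\int_{\R^d}\sigma^n\log\sigma^n\diff y .
\end{equation}
As a consequence, the scheme satisfies \ref{AP3}.
\end{proposition}

\begin{proof}
Take $H=h$ and $\varphi=1$ in \eqref{eq:hom}. Since $\int\rho\log\rho$ is invariant under translations and $\rho^{n-1}+\mu^{n-1}=\one_\Omega$, we obtain \eqref{eq:Phin}.

We drop the index $n$ and write $\tau D^2p=M\diff x+D^2_{\rm s}u$, where the singular part $D_{\rm s}^2u$ is a non-negative matrix-valued measure. The Jacobian equation reads $\sigma(X)\det(I+M)=1$ almost everywhere in $\Omega$. Let
\[
\ell(M)=\tr M-\log\det(I+M)\ge0,
\]
and fix $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$. Then
\[
\int\zeta\,\ell(M)\diff x+\int\zeta\diff(\tr D^2_{\rm s}u)=-\tau\int\nabla\zeta\cdot\nabla p\diff x+\int_\Omega\zeta\log\sigma(X)\diff x .
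\]
The first term on the right is $O(\tau)$. In the second, replacing $\zeta$ by $\zeta(X)$ costs at most
\[
C\tau\,\|\nabla p\|_{L^2}\Big(\int\sigma\log^2\sigma\diff y\Big)^{1/2}\le C\tau
\]
and turns it into $\int\zeta\,\sigma\log\sigma\diff y$.

Let $\Lambda(s)=s\log s-s+1\ge0$. Since $\int\zeta(\sigma-1)=\int\zeta(\tilde\rho^{\,n-1}-\rho^{n-1})=O(\tau)$, we have
\[
\int\zeta\,\sigma\log\sigma\le\int_\Omega\Lambda(\sigma)+C\tau
=\int_{\R^d}\sigma\log\sigma+\int_{\R^d\setminus\Omega}(\sigma-\sigma\log\sigma)+C\tau .
\]
The integral over $\R^d\setminus\Omega$ is $O(\tau)$. Summing over $n$, and using \eqref{eq:Phin} and $0\le\Phi\le|\Omega|\log2$, we find
\[
\sum_n\Big(\int\zeta\,\ell(M^n)\diff x+\int\zeta\diff(\tr D^2_{\rm s}u^n)\Big)\le C .
\]
For $s>-1$ one has $s-\log(1+s)\ge\frac14\min\{s^2,|s|\}$. Applied to the eigenvalues of $M$, this gives $|M|\le C\big(\tau^{1/2}+\tau^{-1/2}\ell(M)\big)$. Hence
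\[
\int_0^T\!\!\int\zeta\diff|D^2p_\tau|\diff t\le\sum_n\Big(\int\zeta\,|M^n|\diff x+\int\zeta\diff(\tr D^2_{\rm s}u^n)\Big)\le C\tau^{-1/2}.\qedhere
\]
\end{proof}

\begin{proposition}[Balance of the overlaps]\label{prop:overlap}
Let $k\in[0,1]$. There exist functions $F^n$, non-negative on $\Omega\cap(\Omega-\tau e)$ and satisfying $\sum_n\|F^n\|_{L^1(\R^d)}\le C$, such that for all $\phi\in C_c^\infty([0,T)\times\Omega)$,
\[
\Big|\mathcal E^k_\tau(\phi)+\int_\Omega|\rho_0-k|\,\phi(0,\cdot)\diff x-\sum_n\int F^n\phi((n-1)\tau,\cdot)\diff x\Big|\le C\tau\|\phi\|_{W^{2,\infty}} .
\]
In particular, the scheme satisfies \ref{AP4}.
\end{proposition}

\begin{proof}
Let $H(a,b)=|(1-k)a-kb|$ and $g^n=H(\rho^n,\mu^n)=|\rho^n-k|\one_\Omega$. Define
\[
F^n=(1-k)\,g^{n-1}(\cdot+\tau e)+k\,g^{n-1}-H(\tilde\rho^{\,n-1},\mu^{n-1}).
\]
On $\Omega\cap(\Omega-\tau e)$ we have
\[
(1-k)\tilde\rho^{\,n-1}-k\mu^{n-1}=(1-k)(\tilde\rho^{\,n-1}-k)+k(\rho^{n-1}-k),
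\]
so $F^n\ge0$ there, by the triangle inequality. Elsewhere $F^n$ is bounded and vanishes outside a set of measure $O(\tau)$. Identity \eqref{eq:hom} becomes
\begin{equation}\label{eq:Fn}
\int F^n\varphi=\int g^{n-1}\big((1-k)\varphi(\cdot-\tau e)+k\varphi\big)-\int_\Omega g^n\,\varphi(x+\tau\nabla p^n).
\end{equation}
With $\varphi=1$ this gives $\|F^n\|_{L^1}\le\int g^{n-1}-\int g^n+C\tau$, and the bound on the sum follows.

Now take $\varphi=\phi^n:=\phi((n-1)\tau,\cdot)$. By Taylor's formula and the $L^2$ bound on $\nabla p^n$, the right-hand side of \eqref{eq:Fn} equals
\[
\int(g^{n-1}-g^n)\phi^n-\tau(1-k)\int g^{n-1}\partial_d\phi^n-\tau\int_\Omega g^n\nabla p^n\cdot\nabla\phi^n+O\big(\tau^2\|\phi\|_{W^{2,\infty}}\big).
\]
Sum over $n$ and shift the index in the terms containing $g^{n-1}$. The difference $\phi^{n+1}-\phi^n$ is the integral of $\partial_t\phi$ over $((n-1)\tau,n\tau)$. On this interval, $\nabla\phi^n$ and $\nabla\phi^{n+1}$ differ from $\nabla\phi(t)$ by at most $C\tau\|\phi\|_{W^{2,\infty}}$. This proves the claim.
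\end{proof}

\section{Compactness of the pressure gradient}\label{sec:compact}

In this section $(\rho_\tau,p_\tau)$ is any admissible approximation. The proof of Theorem~\ref{thm:compact} has two stages.
\begin{enumerate}
\item \underline{Localisation:} We replace the oscillating part of $\nabla p_\tau$ by an explicit Fourier multiplier of the density. The new field is bounded in a high Lebesgue space and is smooth at a scale much larger than $\tau$.
\item \underline{Sorting:} We sort its frequencies by their speed and use each group as a test function in \ref{AP4}.
\end{enumerate}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\R^{1+d})$, and we extend $\rho_\tau$ by zero outside $Q$. Fourier variables are denoted by $(\xi_0,\xi)\in\R\times\R^d$, and the Fourier transform is unitary.

\subsection{Localisation of the pressure}

\begin{lemma}\label{lem:weak}
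Along a subsequence, $\rho_\tau(t)\overset{*}{\rightharpoonup}\rho(t)$ for every $t\in[0,T]$, and $\rho$ is Lipschitz in time with values in $H^{-1}(\R^d)$. For every $t\in(0,T]$, $p_\tau(t)$ converges to the solution $p(t)$ of \eqref{eq:darcy}, weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
The first statement follows from \ref{AP2} and the Arzel\`a--Ascoli theorem. By \ref{AP1}, $p_\tau(t)$ is bounded in $H^1(\Omega)$, and each weak limit satisfies \eqref{eq:darcy} for smooth $\varphi$. Such functions are dense in $H^1(\Omega)$, so the limit is $p(t)$. Rellich's theorem concludes the proof.
\end{proof}

We keep this subsequence. Fix $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$, and set
\[
\delta=\tau^{2/3},\qquad r=4(d+1),\qquad r'=\frac{r}{r-1}.
\]
Let $\omega_\delta$ be a smooth, even, compactly supported mollifier on $\R^d$ at scale $\delta$, whose symbol $a_\tau(\xi)$ takes values in $[0,1]$. The convolution square of a standard mollifier has this property. Define
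\[
c_\tau=\chi(\rho_\tau-\rho),\qquad\pi_\tau=(1-\Delta)^{-1}\partial_d(\omega_\delta*c_\tau),\qquad z_\tau=\nabla\pi_\tau .
\]
For every $t$, $c_\tau(t)$ tends weakly to zero and has support in a fixed compact set, so it tends to zero in $H^{-1}(\R^d)$. Hence
\begin{equation}\label{eq:pi0}
\|\pi_\tau\|\to0,\qquad\|z_\tau\|\le\|c_\tau\|\le\|\chi\|,\qquad z_\tau\rightharpoonup0\ \text{ in }L^2(\R^{1+d}).
\end{equation}
By Mikhlin's theorem in the space variables, for $q\in\{2,r\}$ and $m\ge1$,
\begin{equation}\label{eq:pim}
\|\pi_\tau\|_{L^q(\R^{1+d})}\le C,\qquad\|\nabla^m\pi_\tau\|_{L^q(\R^{1+d})}\le C_m\,\delta^{1-m}.
\end{equation}

\begin{proposition}\label{prop:local}
The difference $\chi\nabla(p_\tau-p)-z_\tau$ is the sum of a sequence tending to zero in $L^2(\R^{1+d})$ and a sequence tending to zero in $L^{r'}(\R^{1+d})$.
\end{proposition}

\begin{proof}
Let $q_\tau=\chi(p_\tau-p)$. By Lemma~\ref{lem:weak}, $\chi\nabla(p_\tau-p)-\nabla q_\tau\to0$ in $L^2$.

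\medskip
\underline{Part i. Small scales:}
By \ref{AP1} and \ref{AP3}, the norm of $\nabla(\chi p_\tau)$ in $L^1(0,T;BV(\R^d))$ is at most $C\tau^{-1/2}$. Mollification therefore changes it by at most $C\delta\tau^{-1/2}=C\tau^{1/6}$ in $L^1$. Since $\nabla(\chi p)$ is a fixed integrable function, $\nabla q_\tau-\omega_\delta*\nabla q_\tau\to0$ in $L^1$. This difference is bounded in $L^2$, so it also tends to zero in $L^{r'}$.

\medskip
\underline{Part ii. Darcy's law:}
Let $G_\tau=\chi\Div(\nabla p_\tau+\rho_\tau e)$. Using \eqref{eq:darcy}, we compute $(1-\Delta)q_\tau-\partial_dc_\tau=f_\tau-G_\tau$, where
\[
f_\tau=(\chi-\Delta\chi)(p_\tau-p)-2\nabla\chi\cdot\nabla(p_\tau-p)-\partial_d\chi\,(\rho_\tau-\rho).
\]
Consequently,
\[
\omega_\delta*\nabla q_\tau-z_\tau=\nabla(1-\Delta)^{-1}\omega_\delta*(f_\tau-G_\tau).
\]
For every $t$, $f_\tau(t)$ has support in a fixed compact set and tends weakly to zero in $L^2(\R^d)$, with a bound independent of $t$. So $f_\tau\to0$ in $L^2(0,T;H^{-1}(\R^d))$, and its contribution tends to zero in $L^2$.

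For $G_\tau$ we argue by duality at a fixed time. If $\psi\in L^r(\R^d;\R^d)$, then $(1-\Delta)^{-1}\Div\psi$ is bounded in $W^{1,r}$ by $C\|\psi\|_{L^r}$. Hence $\varphi=\omega_\delta*(1-\Delta)^{-1}\Div\psi$ satisfies
\[
\|\varphi\|_{W^{2,\infty}}\le C\delta^{-1-d/r}\|\psi\|_{L^r}\le C\delta^{-5/4}\|\psi\|_{L^r}.
\]
Apply \ref{AP1} to $\chi\varphi$. It shows that the contribution of $G_\tau(t)$ is at most $C\tau\delta^{-5/4}=C\tau^{1/6}$ in $L^{r'}(\R^d)$, uniformly in $t$.
\end{proof}

\subsection{Sorting the frequencies}

Fix $w\in\R^d$. For $\xi_d\neq0$, define
\[
B(\xi_0,\xi)=1-\frac{\xi_0-w\cdot\xi}{\xi_d}.
\]
For a bounded real Borel function $g$, we denote by $g(B)$ the Fourier multiplier with symbol $g\circ B$, acting componentwise on vector fields. It is self-adjoint, and it preserves real functions because $B$ is even. For $I\subset\R$, we write $E_I=\one_I(B)$. The function $B$ is chosen so that, for bounded $I$,
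\begin{equation}\label{eq:symbol}
\big(\partial_t-(w+(1-k)e)\cdot\nabla\big)E_I=(k-B)E_I\,\partial_d .
\end{equation}

\begin{lemma}\label{lem:test}
Let $I=(\alpha,\beta]$ be a bounded interval and $\phi_\tau=E_I\pi_\tau$. Then $\phi_\tau$ is smooth, $\nabla\phi_\tau=E_Iz_\tau$ is bounded in $L^2\cap L^r$, and
\[
\|\phi_\tau\|_{L^\infty(\R^{1+d})}+\tau\|\phi_\tau\|_{W^{2,\infty}(\R^{1+d})}\to0 .
\]
\end{lemma}

\begin{proof}
Almost everywhere,
\[
\one_{\{B>s\}}=\tfrac12+\tfrac12\sgn(\xi_d)\,\sgn\big((1-s)\xi_d+w\cdot\xi-\xi_0\big).
\]
Up to a sign, the product on the right is the symbol of a composition of two directional Hilbert transforms. So $E_{(s,\infty)}$ is bounded on $L^r(\R^{1+d})$, uniformly in $s$. The same then holds for $E_I$ and for
\[
BE_I=\alpha E_I+\int_\alpha^\beta E_{(s,\beta]}\diff s .
\]
By \eqref{eq:symbol} with $k=1$, we have $\partial_tE_I=w\cdot\nabla E_I+(1-B)E_I\partial_d$. Thus each time derivative of $\phi_\tau$ is controlled in $L^r$ by space derivatives, and \eqref{eq:pim} gives
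\[
\|\phi_\tau\|_{W^{m,r}(\R^{1+d})}\le C_m\,\delta^{1-m},\qquad m\ge1 .
\]
We conclude with the Gagliardo--Nirenberg inequality, noting that $(d+1)/r=1/4$. Since $\phi_\tau$ is bounded in $W^{1,r}$ and tends to zero in $L^2$, it tends to zero uniformly. Moreover,
\[
\tau\|\phi_\tau\|_{W^{2,\infty}}\le C\tau\|\phi_\tau\|_{W^{2,r}}^{3/4}\|\phi_\tau\|_{W^{3,r}}^{1/4}\le C\tau\delta^{-5/4}=C\tau^{1/6}.\qedhere
\]
\end{proof}

Large values of $B$ carry little of $z_\tau$.

\begin{lemma}\label{lem:tail}
There exists $C=C(\chi,w)$ such that, for $R\ge2$,
\[
\limsup_{\tau\to0}\big\|E_{\R\setminus(-R,R]}\,z_\tau\big\|^2\le\frac CR .
\]
\end{lemma}

\begin{proof}
We split the set $\{|B|\ge R\}$ into three regions.

If $|\xi_0|\le\sqrt R\,|\xi|$, then $(R-1)|\xi_d|\le(\sqrt R+|w|)|\xi|$. Since $|\hat z_\tau|\le|\xi_d||\xi|^{-1}|\hat c_\tau|$, this region contributes at most $C/R$.

Next, \ref{AP2} and Lemma~\ref{lem:weak} give $\|\pi_\tau(\cdot+\theta,\cdot)-\pi_\tau\|\le C\tau$ for $0<\theta<\tau$ and $\tau$ small. Averaging the square over $\theta$ and using Plancherel's theorem, we get
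\[
\int\min\{\xi_0^2,\tau^{-2}\}\,|\hat\pi_\tau|^2\diff\xi_0\diff\xi\le C .
\]
If $|\xi_0|>\sqrt R\,|\xi|$ and $\sqrt R\,|\xi|\le\tau^{-1}$, then $|\xi|^2\le R^{-1}\min\{\xi_0^2,\tau^{-2}\}$. So this region also contributes at most $C/R$.

The region $\sqrt R\,|\xi|>\tau^{-1}$ contributes at most $R\tau^2\|\nabla z_\tau\|^2\le CR\tau^2\delta^{-2}$, which tends to zero.
\end{proof}

The following inequality provides the sign on which the whole argument depends.

\begin{lemma}[A sum of squares]\label{lem:squares}
Let $(E_j)$ be finitely many mutually orthogonal projections on $L^2(\R^{1+d};\R^d)$ whose sum is the identity, and let $k_j\in[0,1]$. For every measurable $\varrho\colon\R^{1+d}\to[0,1]$ and every $z\in L^2(\R^{1+d};\R^d)$,
\[
\Big\|\varrho z-\sum_jk_jE_jz\Big\|^2\le\sum_j\big\langle|\varrho-k_j|\,z,\,E_jz\big\rangle .
\]
\end{lemma}

\begin{proof}
For $s\in(0,1)$, let $P_s$ be the multiplication by $\one_{\{\varrho>s\}}$ and let $\Pi_s=\sum_j\one_{\{k_j>s\}}E_j$. Both are orthogonal projections. Therefore
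\begin{align*}
\|P_sz-\Pi_sz\|^2&=\langle P_sz,z\rangle+\langle z,\Pi_sz\rangle-2\langle P_sz,\Pi_sz\rangle\\
&=\sum_j\Big\langle\big(\one_{\{\varrho>s\}}+\one_{\{k_j>s\}}-2\,\one_{\{\varrho>s\}}\one_{\{k_j>s\}}\big)z,\,E_jz\Big\rangle .
\end{align*}
The function in the bracket is $|\one_{\{\varrho>s\}}-\one_{\{k_j>s\}}|$, and its integral over $s\in(0,1)$ is $|\varrho-k_j|$. Hence
\[
\int_0^1\|P_sz-\Pi_sz\|^2\diff s=\sum_j\big\langle|\varrho-k_j|\,z,\,E_jz\big\rangle .
\]
Since $\int_0^1(P_sz-\Pi_sz)\diff s=\varrho z-\sum_jk_jE_jz$, Jensen's inequality concludes the proof.
\end{proof}

\begin{proposition}\label{prop:key}
For every integer $N\ge1$ and every $w\in\R^d$,
\[
\limsup_{\tau\to0}\|z_\tau\|^4\le\|\chi\|^3\left(\frac{\|\chi\|}{\sqrt N}+\sqrt{N+2}\;\|\chi(\nabla p-w)\|\right).
\]
\end{proposition}

\begin{proof}
Consider the non-negative measure
\[
\diff\lambda_\tau=\frac{\xi_d^2\,a_\tau(\xi)}{1+|\xi|^2}\,|\hat c_\tau|^2\diff\xi_0\diff\xi .
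\]
By the definition of $\pi_\tau$ and since $0\le a_\tau\le1$, we have for bounded $g$
\begin{equation}\label{eq:lambda}
\langle c_\tau,\,g(B)\partial_d\pi_\tau\rangle=-\int g(B)\diff\lambda_\tau,\qquad\|z_\tau\|^2\le\int\diff\lambda_\tau .
\end{equation}

\medskip
\underline{Part i. One overlap and one group of frequencies:}
Let $k\in[0,1]$, let $I=(\alpha,\beta]$ be bounded, and let $\phi_\tau=E_I\pi_\tau$. By \ref{AP4} and Lemma~\ref{lem:test}, $\mathcal E^k_\tau(\chi\phi_\tau)\to0$. The terms in which a derivative falls on $\chi$ tend to zero, because $\phi_\tau\to0$ uniformly. So
\[
\int_Q\chi\,|\rho_\tau-k|\,\big(\partial_t\phi_\tau-(\nabla p_\tau+(1-k)e)\cdot\nabla\phi_\tau\big)\diff x\diff t\to0 .
\]
Write $\nabla p_\tau=w+(\nabla p-w)+\nabla(p_\tau-p)$. By Proposition~\ref{prop:local} and the bound on $\nabla\phi_\tau$ in $L^2\cap L^r$, we may replace $\chi\nabla(p_\tau-p)$ by $z_\tau$. Together with \eqref{eq:symbol}, this yields
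\begin{equation}\label{eq:one}
\big\langle|\rho_\tau-k|\,z_\tau,\,E_Iz_\tau\big\rangle\le J_\tau(k,I)+\|\chi(\nabla p-w)\|\,\|E_Iz_\tau\|+o(1),
\end{equation}
where
\[
J_\tau(k,I)=\big\langle\chi\,|\rho_\tau-k|,\ (k-B)E_I\partial_d\pi_\tau\big\rangle .
\]

\medskip
\underline{Part ii. Matching levels and speeds:}
For $1\le j\le N$, let $k_j=j/N$ and $E_j=E_{(k_j-1/N,\,k_j]}$. Let also
\[
k_0=0,\quad E_0=E_{(-\infty,0]},\qquad k_{N+1}=1,\quad E_{N+1}=E_{(1,\infty)} .
\]
For $1\le j\le N$, we have $|k_j-B|\le1/N$ on the frequencies selected by $E_j$. The corresponding term $J_\tau$ is therefore at most $N^{-1}\|\chi\|\,\|E_jz_\tau\|$.

The two outer groups have a favourable sign. We have $\chi\rho_\tau=c_\tau+\chi\rho$ and $\chi(1-\rho_\tau)=-c_\tau+\chi(1-\rho)$. The functions $\chi\rho$ and $\chi(1-\rho)$ are fixed and $z_\tau\rightharpoonup0$, so \eqref{eq:lambda} gives
\begin{align*}
J_\tau(0,(-R,0])&=\int_{\{-R<B\le0\}}B\diff\lambda_\tau+o(1)\le o(1),\\
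J_\tau(1,(1,R])&=\int_{\{1<B\le R\}}(1-B)\diff\lambda_\tau+o(1)\le o(1).
\end{align*}
We add the $N+2$ inequalities \eqref{eq:one}, use the Cauchy--Schwarz inequality with $\sum_j\|E_jz_\tau\|^2\le\|\chi\|^2$, and let $\tau\to0$. We then let $R\to\infty$ by means of Lemma~\ref{lem:tail}. The result is
\begin{equation}\label{eq:sum}
\limsup_{\tau\to0}\sum_{j=0}^{N+1}\big\langle|\rho_\tau-k_j|\,z_\tau,\,E_jz_\tau\big\rangle\le\|\chi\|\left(\frac{\|\chi\|}{\sqrt N}+\sqrt{N+2}\;\|\chi(\nabla p-w)\|\right).
\end{equation}

\medskip
\underline{Part iii. Conclusion:}
The operator $\mathcal B=\sum_jk_jE_j$ is bounded and does not depend on $\tau$, so $\mathcal Bz_\tau\rightharpoonup0$. By \eqref{eq:lambda} with $g=1$,
\[
\|z_\tau\|^2\le-\big\langle\chi(\rho_\tau-\rho)e,\,z_\tau\big\rangle=-\big\langle\chi e,\ \rho_\tau z_\tau-\mathcal Bz_\tau\big\rangle+o(1)\le\|\chi\|\,\|\rho_\tau z_\tau-\mathcal Bz_\tau\|+o(1).
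\]
Square this inequality, then apply Lemma~\ref{lem:squares} with $\varrho=\rho_\tau$ and \eqref{eq:sum}.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
After a further extraction, $|\nabla p_\tau-\nabla p|$ converges weakly in $L^2(Q)$ to some $\Gamma\ge0$. By Proposition~\ref{prop:local}, for every $\chi$ as above,
\[
\int_Q\chi\,\Gamma=\lim_{\tau\to0}\|\chi\nabla(p_\tau-p)\|_{L^1}\le|\supp\chi|^{1/2}\limsup_{\tau\to0}\|z_\tau\| .
\]
Let $(t_0,x_0)\in Q$ be a Lebesgue point of $\Gamma$ and an $L^2$-Lebesgue point of $\nabla p$. Take $w=\nabla p(t_0,x_0)$, and let $\chi$ be a fixed bump function, rescaled to a ball of radius $\epsilon$ around $(t_0,x_0)$. As $\epsilon\to0$,
\[
\frac{\int\chi\,\Gamma}{\int\chi}\to\Gamma(t_0,x_0),\qquad\frac{\|\chi(\nabla p-w)\|}{\|\chi\|}\to0,
\]
while $|\supp\chi|^{1/2}\|\chi\|/\int\chi$ does not depend on $\epsilon$. Proposition~\ref{prop:key} then gives $\Gamma(t_0,x_0)\le CN^{-1/8}$ for every $N$.

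Hence $\Gamma=0$ almost everywhere, that is, $\nabla p_\tau\to\nabla p$ in $L^1(Q)$. The bound in $L^2(Q)$ gives convergence in $L^s(Q)$ for $s<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:basic}, \ref{prop:hessian} and \ref{prop:overlap}, the scheme is an admissible approximation on every interval $[0,T]$. By Theorem~\ref{thm:compact} and a diagonal argument, there is a subsequence which converges for every $T$ and generates a Young measure $\nu$.

The product of a weakly-$*$ convergent sequence in $L^\infty$ and a strongly convergent sequence in $L^1$ passes to the limit. Thus, in $L^1(Q)$,
\[
\rho_\tau\nabla p_\tau\rightharpoonup\rho\nabla p,\qquad|\rho_\tau-k|\,\nabla p_\tau\rightharpoonup\eta_k\nabla p .
\]
Summing \eqref{eq:consistent} with $\varphi=\phi((n-1)\tau,\cdot)$ and letting $\tau\to0$ gives \eqref{eq:weak}.

If $\phi\ge0$ has compact support in $[0,T)\times\Omega$, then $\phi(t,\cdot)$ is supported in $\Omega\cap(\Omega-\tau e)$ for small $\tau$, and $F^n\ge0$ there. So Proposition~\ref{prop:overlap} gives \eqref{eq:entropy}.

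Finally, test \eqref{eq:weak} with $x_d$ times a function of time. This gives
\[
\int_\Omega\rho(t)\,x_d\diff x+\int_0^t\!\!\int_\Omega\rho\,(\partial_dp+1)\diff x\diff s=\int_\Omega\rho_0\,x_d\diff x .
\]
By \eqref{eq:darcy} with $\varphi=p$, we have $\int|\nabla p|^2=-\int\rho\,\partial_dp$. Therefore
\[
\int_\Omega\big(\rho|\nabla p+e|^2+\mu|\nabla p|^2\big)=\int_\Omega\big(|\nabla p|^2+2\rho\,\partial_dp+\rho\big)=\int_\Omega\rho\,(\partial_dp+1),
\]
which proves (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixing}]
Suppose that $\rho\in\{0,1\}$ almost everywhere on $(0,t)\times U$. A probability measure on $[0,1]$ with barycentre $0$ or $1$ is a Dirac mass, so $\eta_{1/2}=1/2$ on this set. Let $\phi\in C_c^\infty((0,t)\times U)$ be non-negative. By \eqref{eq:entropy} with $k=1/2$ and by \eqref{eq:darcy},
\[
0\le-\iint\nabla p\cdot\nabla\phi=\iint\rho\,\partial_d\phi .
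\]
Thus $\partial_d\rho\le0$ on $(0,t)\times U$. Weak continuity in time gives $\partial_d\rho_0\le0$ on $U$, contrary to the assumption.
\end{proof}

\begin{appendices}
\section{The vanishing viscosity limit}\label{app:visc}

Let $\rho_\eps\in L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$, with values in $[0,1]$ and $\rho_\eps(0)=\rho_0$, satisfy for almost every $t$
\begin{equation}\label{eq:visc}
\langle\partial_t\rho_\eps,\varphi\rangle+\int_\Omega\big(\rho_\eps(\nabla p_\eps+e)+\eps\nabla\rho_\eps\big)\cdot\nabla\varphi\diff x=0\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
Here $p_\eps$ is obtained from $\rho_\eps$ by \eqref{eq:darcy}.

\begin{proposition}
Any sequence of such solutions with $\eps\to0$ is an admissible approximation, with $\tau=\eps$. The conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:mixing} hold for it on $[0,T]$.
\end{proposition}

\begin{proof}
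Property \ref{AP1} follows from \eqref{eq:darcy}. With $v_\eps=-\nabla p_\eps-\rho_\eps e$, we have
\[
\rho_\eps(\nabla p_\eps+e)=-\rho_\eps v_\eps+\rho_\eps(1-\rho_\eps)e .
\]
Take $\varphi=\rho_\eps$ in \eqref{eq:visc}. The term containing $v_\eps$ vanishes by \eqref{eq:darcy}, and $\int_\Omega\rho_\eps(1-\rho_\eps)\partial_d\rho_\eps$ is the boundary integral of a bounded function. Hence $\eps\|\nabla\rho_\eps\|_{L^2(Q)}^2\le C$. It follows that
\[
\|\rho_\eps(t)-\rho_\eps(s)\|_{H^{-1}(\R^d)}\le C|t-s|+C\sqrt{\eps|t-s|},
\]
which gives \ref{AP2}. Interior elliptic regularity for $\Delta p_\eps=-\partial_d\rho_\eps$ gives \ref{AP3}.

Next, take $\varphi=\eta'(\rho_\eps)\phi$ with $\eta$ smooth and convex, and let $\eta$ tend to $|\cdot-k|$. For all non-negative $\phi\in C_c^\infty([0,T)\times\Omega)$ we obtain
\[
\mathcal E^k_\eps(\phi)+\eps\int_Q|\rho_\eps-k|\,\Delta\phi+\int_\Omega|\rho_0-k|\,\phi(0,\cdot)\ge0 .
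\]
On $Q$, the left-hand side is therefore a non-negative measure. Testing with a fixed cut-off function bounds its mass on compact sets, and this gives \ref{AP4}. The passage to the limit is then the same as in the proof of Theorem~\ref{thm:main}.
\end{proof}
\end{appendices}

\end{document}
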